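\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\oM{{\overline{\mathcal M}}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\sd{{\mathsf d}}
\def\I{\mathrm{I}}
\def\Pf{\operatorname{Pf}}

\title[$r$-spin numbers are Lorentzian for $r\le 5$]{Witten's $r$-spin intersection numbers are Lorentzian in every genus for $r\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
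Liu, Wei, and Xu conjectured that the generating polynomial of the descendant integrals of Witten's $r$-spin class is Lorentzian. We prove this for $r=3,4,5$ in every genus, for all labels, and with any number of $\kappa$-classes inserted. With $\kappa$-classes the statement is known to fail for $r=6$. We show that for $r\le5$ the intersection numbers of Witten's class are determined, up to a common factor, by its vanishing on boundary strata. We then realize this vanishing in two ways: by a subvariety of the moduli space in characteristic $r$ when $r=3,5$, and by an explicit holomorphic form when $r=4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we prove Hodge index inequalities for the intersection numbers of Witten's $r$-spin class. For the fundamental class of $\oM_{g,n}$ such inequalities follow from the nefness of the $\psi$-classes. Witten's class is virtual, and its construction does not even determine the sign of its intersection numbers. We replace it, for $r\le 5$, by objects to which the Hodge index theorem applies.

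\subsection{Witten's class}

Fix $r\ge2$ and set $k=r-2$. Let $2g-2+n>0$ and let $a=(a_1,\dots,a_n)$ be a list of {\em labels} in $\{0,\dots,k\}$. Put
$$
c=\frac{k(g-1)+\sum a_i}{r},\qquad d=3g-3+n-c.
$$
We call $(g;a)$ a {\em type} if $c$ is an integer. In this case $c\ge0$.

The moduli space of $r$th roots of $\omega(-\sum a_ix_i)$ carries a virtual class~\cite{Wi2,PV}. Its push-forward to $\oM_{g,n}$, normalized as in~\cite{PPZ}, is {\em Witten's class}
$$
W=W_g(a)\in H^{2c}(\oM_{g,n},\Q).
$$
It is zero if $c\notin\Z$. We need three of its properties, all of which can be found in~\cite{PPZ}. First, the classes $W_g(a)$ form a cohomological field theory with metric $\eta_{ab}=\delta_{a+b,k}$. Second, $W_g(a,0)$ is the pull-back of $W_g(a)$. Third, for $g=0$ and $d=0$ we have
\begin{equation}\label{eq:PPZ}
\int_{\oM_{0,n}}W_0(a)=\frac{(n-3)!}{r^{n-3}}\,
\dim\Bigl[\bigotimes_{i=1}^n\operatorname{Sym}^{k-a_i}\C^2\Bigr]^{\mathrm{SL}_2}.
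\end{equation}

\subsection{The Lorentzian conjecture}

\begin{definition}[Br\"and\'en, Huh~\cite{BH}]
A homogeneous polynomial of degree $d$ is {\em Lorentzian} if it is a limit of homogeneous polynomials $f$ such that all coefficients of $f$ are positive and every partial derivative of $f$ of order $d-2$ is a quadratic form with at most one positive eigenvalue. For $d\le1$ the second condition is void. We allow the zero polynomial.
\end{definition}

Partial derivatives of Lorentzian polynomials are Lorentzian. If $h_1,\dots,h_m$ are nef divisors on an irreducible projective variety of dimension $d$ over an algebraically closed field, then $(\sum x_jh_j)^d$ is Lorentzian~\cite[Theorem~4.6]{BH}.

For $s\ge0$ let
$$
F_{g,a,s}(x,y)=\sum_{|e|+|j|=d}\frac{x^e\,y^j}{e!\,j!}
\int_{\oM_{g,n}}W_g(a)\,\psi_1^{e_1}\cdots\psi_n^{e_n}\,\kappa_{j_1}\cdots\kappa_{j_s}.
$$

\begin{conjecture}[Liu, Wei, Xu~\cite{LWX}]\label{Conj}
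The polynomial $F_{g,a,0}$ is Lorentzian for every $r$ and every type $(g;a)$.
\end{conjecture}

For $r=2$ we have $W=1$. In this case Hashemi~\cite{Has} proved that $F_{g,a,s}$ is Lorentzian, even with Hodge classes inserted; related inequalities are due to Schmitt~\cite{Sch} and to Liu and Xu~\cite{LX}. There is a similar theorem for Norbury's class~\cite{HLXZ}, which rests on the nefness of a vector bundle.

For $r\ge3$, Liu, Wei, and Xu prove the conjecture in the following cases: when $c\le1$; when $g\le1$ and either $r\le5$ or the labels are of a special form; and when $g$ is sufficiently large in terms of $r$ and $n$. Following an observation of R.~Hall, they also show that the statement with $\kappa$-classes is false for $r=6$. There is a list of seven labels for which $F_{0,a,s}$ is not Lorentzian once $s\ge595$~\cite[Proposition~7.1]{LWX}.

\subsection{Main theorem}

\begin{theorem}\label{Thm:Main}
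Let $r\in\{3,4,5\}$. Then $F_{g,a,s}$ is Lorentzian for every type $(g;a)$ with $n\ge1$ and every $s\ge0$.
\end{theorem}

Thus $r=6$ is the first value for which the statement with $\kappa$-classes fails in some genus. The coefficients of a Lorentzian polynomial in two variables, taken with respect to divided powers, form a log-concave sequence without internal zeros. This gives the following consequence, as in~\cite[Section~2]{LWX}.

\begin{corollary}
Let $r\le5$ and let $P$ be a monomial in $\psi_3,\dots,\psi_n$ and the $\kappa$-classes. The numbers $A_i=\int W\psi_1^i\psi_2^{m-i}P$ are nonnegative and satisfy $A_i^2\ge A_{i-1}A_{i+1}$. If $a_1=a_2$, then $A_i\le A_{i+1}$ for $2i<m$.
\end{corollary}

The last assertion is the case of equal labels of the balancing conjecture of Liu, Xu, and Vakil~\cite[Conjecture~1.2]{LWX}.

\begin{remark}
We do not prove Conjecture~\ref{Conj} for $r\ge6$, nor the balancing conjecture for unequal labels. Our method treats $\psi$- and $\kappa$-classes alike, so the example above shows that it cannot cover all $r$.
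\end{remark}

We deduce Theorem~\ref{Thm:Main} from the following statement.

\begin{theorem}\label{Thm:Vol}
Let $r\in\{3,4,5\}$ and $n\ge1$. Suppose that each of $h_1,\dots,h_m\in H^2(\oM_{g,n})$ is a $\psi$-class or the pull-back of a $\psi$-class under a forgetful map. Then $\int W\cdot(\sum x_jh_j)^d$ is Lorentzian.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We use the construction of~\cite{Has}. Let $\pi\colon\oM_{g,n+s}\to\oM_{g,n}$ be the forgetful map. Let $\tilde\psi_l$ be the pull-back of $\psi_{n+1}$ under the map that keeps only the $l$th additional point. The space $\oM_{g,n+s}$ maps birationally onto the $s$th fibre power of the universal curve, so $\pi_*\prod\tilde\psi_l^{\,j_l+1}=\prod\kappa_{j_l}$. Therefore
$$
F_{g,a,s}=\frac{\partial_{y_1}\cdots\partial_{y_s}}{(d+s)!}
\int W_g(a,0,\dots,0)\Bigl(\sum x_i\pi^*\psi_i+\sum y_l\tilde\psi_l\Bigr)^{d+s},
$$
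and Theorem~\ref{Thm:Vol} applies.
\end{proof}

The classes $h_j$ are nef in every characteristic~\cite[Theorem~0.4]{Ke2}. If $c=0$, then $W$ is a positive constant and Theorem~\ref{Thm:Vol} follows from~\cite{BH}. In its proof we therefore assume $c>0$.

\subsection{Plan of the paper}

In Section~\ref{Sec:Rig} we prove a rigidity theorem: a class that splits along the boundary like $W$, and vanishes where $W$ does, has the intersection numbers of a multiple of $W$.

In Section~\ref{Sec:p} we apply it to a component of Wakabayashi's moduli space of exact differentials in characteristic $r$. This proves Theorem~\ref{Thm:Vol} for $r=3,5$.

Section~\ref{Sec:4} treats $r=4$. We write down a holomorphic form $\Phi$ on the moduli space and use Chiodo's formula to control it at the boundary. The rigidity theorem then shows that certain multiples of $\Phi$ are primitive, so that the Hodge--Riemann relations apply to them.

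\subsection{Notation}

\begin{itemize}
\item From now on $r\in\{3,4,5\}$. A label is {\em interior} if it differs from $0$ and $k$.
\item A type of genus $0$ is written as a word. For instance, $1122$ stands for $(0;1,1,2,2)$, and $k^m$ for $m$ copies of $k$.
\item For a stable graph $\Gamma$ we put $\oM_\Gamma=\prod_v\oM_{g_v,n_v}$. All gluing maps are denoted by $\xi$.
\item $\I$ is the imaginary unit and $B_2(t)=t^2-t+\frac16$.
\end{itemize}

\section{Rigidity of Witten's class}\label{Sec:Rig}

\subsection{Labelled graphs}

The definition of $d$ can be rewritten as
\begin{equation}\label{eq:d}
rd=(2r+2)(g-1)+\sum(r-a_i).
\end{equation}
If $g\ge1$, this gives $d>2g-2$, and hence $d\ge g$.

We call a type {\em elementary} if $g=d=0$ and $W\neq0$. By~\eqref{eq:PPZ} and~\eqref{eq:d}, the types with $g=d=0$ are the following.
$$
\begin{array}{c|l|l}
r&\text{elementary}&W=0\\ \hline
3&001,\ 1111&\\
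4&002,\ 011,\ 1122,\ 22222&0222\\
5&003,\ 012,\ 111,\ 1133,\ 1223,\ 2222,\ 22333,\ 333333&0233,\ 13333
\end{array}
$$
We call a type {\em null} if it appears in the last column or has $d<0$.

\begin{definition}
A {\em labelled graph} of type $(g;a)$ is a stable graph of genus $g$ with a label on every half-edge, such that the legs carry the labels $a_i$, the two labels of each edge add up to $k$, and the genus and labels of each vertex $v$ form a type. We write $c_v,d_v$ for the invariants of this type. The graph is {\em terminal} if all its vertices are elementary.
\end{definition}

For a labelled graph with $E$ edges we have $\sum c_v=c$ and $\sum d_v=d-E$. Hence a graph with $d$ edges is either terminal or has a null vertex.

The elementary types containing the label $0$ are exactly the triples $(0,b,k-b)$. So the terminal graphs of type $(g;a,0)$ are obtained from those of type $(g;a)$ by {\em grafting}: one puts a new vertex in the middle of an arbitrary edge or leg, and attaches the new leg to it.

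\subsection{The rigidity theorem}

\begin{definition}
A {\em system} of type $(g;a)$ assigns a class $U_\Gamma\in H^{2c}(\oM_\Gamma,\C)$ to every labelled graph $\Gamma$ of this type, compatibly with isomorphisms. We write $U$ for the class of the graph without edges, and $u(\Gamma)=\int_{\oM_\Gamma}U_\Gamma$ for terminal $\Gamma$. We require the following.
\begin{enumerate}
\item[(S1)] If a stable graph $\Gamma'$ is a degeneration of $\Gamma$, then $\xi^*U_\Gamma=\sum U_{\Gamma'}$, the sum being over all labellings of the new edges.
\item[(S2)] If $\Gamma$ has a null vertex, then $U_\Gamma=0$.
\item[(S3)] Suppose that $r=5$, that one vertex of $\Gamma$ has type $11222$, and that the others are elementary. Then $u$ takes the same value on the six graphs obtained by splitting off a pair labelled $1,2$ from this vertex.
\end{enumerate}
\end{definition}

The products of Witten's classes over the vertices form a system. We denote its values on terminal graphs by $w(\Gamma)$. They are positive.

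Suppose that all vertices of $\Gamma$ other than $v$ are elementary. By degenerating $v$ and integrating over the other vertices, we obtain from any system a system of the type of $v$. We call it the {\em restriction to $v$}.

\begin{theorem}\label{Thm:Rig}
Let $c>0$. For every system there is $\gamma\in\C$ such that $u(\Gamma)=\gamma\,w(\Gamma)$ for all terminal graphs $\Gamma$, and
$$
\int U\alpha=\gamma\int W\alpha
$$
for all tautological classes $\alpha\in H^{2d}(\oM_{g,n})$. If there is no terminal graph, both integrals vanish.
\end{theorem}

\begin{proof}
We prove in Lemmas~\ref{Lem:one}, \ref{Lem:trees}, and~\ref{Lem:genus} that the ratio $u(\Gamma)/w(\Gamma)$ does not depend on $\Gamma$. Let us deduce the rest.

A monomial in $\psi$- and $\kappa$-classes of degree at least $\max(g,1)$ is a push-forward of tautological classes from the boundary~\cite{FP,CGJZ}. Hence we may assume that $\alpha=\xi_*\prod_v\alpha_v$ with $\deg\alpha_v<\max(g_v,1)$. By (S1), $\int U\alpha$ is the sum of $\int U_\Gamma\prod\alpha_v$ over the labellings of the graph. In a labelling without null vertices we have $d_v\ge\deg\alpha_v$ for all $v$, with strict inequality if $g_v\ge1$. Since $\sum d_v=\sum\deg\alpha_v$, such a labelling is terminal. Thus $\int U\alpha$ is a linear combination of the numbers $u(\Gamma)$, with coefficients that do not depend on the system.
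\end{proof}

\subsection{Trees with one edge}

\begin{lemma}\label{Lem:one}
The ratio $u/w$ is constant if $g=0$ and $d=1$.
\end{lemma}

\begin{proof}
A terminal graph is a splitting $I\sqcup I^c$ of the legs. Write $u_I$ for its value, and $[ij|lm]$ for the sum of the values of the terminal splittings that separate $i,j$ from $l,m$. By (S1), (S2), and Keel's relations~\cite{Ke1},
$$
[ij|lm]=[il|jm]=[im|jl].
$$
It suffices to show that these equations and (S3) determine $u$ up to a factor.

If a leg $x$ has label $0$, the terminal splittings, if there are any, are the pairs $\{x,i\}$. The equation $[xi|jl]=[xj|il]$ gives $u_{xi}=u_{xj}$.

The remaining cases are found by gluing two elementary types from the table so that no leg has label $0$. There are none for $r=3$. For $r=4,5$ they are the following.

(a) {\em Types $11112$ for $r=4$ and $11123$ for $r=5$.} Let $s$ be the last leg. The splittings are the pairs $\{i,j\}$ not containing $s$. The equation $[ij|ls]=[il|js]$ gives $u_{ij}=u_{il}$.

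(b) {\em Types $112222$ for $r=4$, and $112333$, $1233333$ for $r=5$.} Let $x,y$ be the first two legs, and let $i,j,l$ range over the others. The splittings are $\{x,y\}$ and all $\{x,i,j\}$. The equation $[xy|ij]=[xi|yj]$ reads $u_{xy}=\sum_{l\ne i,j}u_{xil}$. So $u_{xij}$ does not depend on $j$. By symmetry it is constant, and it determines $u_{xy}$.

In the other cases $r=5$. We denote legs of label $1$ by $x,y$, legs of label $2$ by $i,j,l,m,m'$, and legs of label $3$ by $s,t,s',t'$.

(c) {\em Type $11222$.} The splittings are $\{x,y\}$, $\{x,i\}$, and $\{y,i\}$. We have $u_{xy}=u_{xi}+u_{yj}$, and (S3) concludes.

(d) {\em Type $122233$.} The splittings are $\{x,i\}$, $\{x,s,t\}$, $\{x,i,s\}$, and $\{x,i,t\}$. From $[xi|st]=[xs|it]=[xt|is]$ we get
$$
u_{xi}=u_{xjs}+u_{xls}=u_{xjt}+u_{xlt}.
$$
Hence $u_{xis}=u_{xit}$; call this number $v_i$. The equation $[xs|ij]=[xi|sj]$ becomes $u_{xst}+v_l=v_i+v_j+v_l$. So the three numbers $v_i$ are equal, and they determine the rest.

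(e) {\em Type $222223$.} The splittings are $\{i,j,s\}$. The equation $[is|jl]=[js|il]$ says that $f(m)=u_{ims}-u_{jms}$ satisfies $f(m)+f(m')=0$ for any two of the three legs of label $2$ other than $i,j$. Hence $f=0$.

(f) {\em Type $2223333$.} The splittings are $\{i,j,s\}$. The equations $[is|jt]=[it|js]=[ij|st]$ read
$$
u_{ils}+u_{jlt}=u_{ilt}+u_{jls}=u_{ijs'}+u_{ijt'}.
$$
By the first one we can write $u_{ijs}=v_{ij}+v_s$. The second one becomes
$$
v_{il}+v_{jl}-2v_{ij}=v_{s'}+v_{t'}-v_s-v_t.
$$
Exchanging $\{s,t\}$ and $\{s',t'\}$ shows that both sides vanish. So $v_{ij}$ and $v_s$ are constant.
\end{proof}

\subsection{Arbitrary trees}

\begin{lemma}\label{Lem:trees}
The ratio $u/w$ is constant if $g=0$.
\end{lemma}

\begin{proof}
We use induction on $d$ and assume $d\ge2$. Call two terminal trees {\em adjacent} if they have an edge inducing the same splitting of the legs. Adjacent trees have the same ratio: we change the two sides of the common edge one after the other, applying the induction hypothesis to a restriction each time. It remains to prove that the equivalence relation generated by adjacency has at most one class.

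A {\em flip} contracts an edge and splits the resulting vertex into two elementary ones. As $d\ge2$, a flip preserves the class. A leg of label $0$ can be moved by flips until it is grafted on a prescribed other leg, and all the trees so obtained are adjacent. So we assume that no leg has label $0$. A subtree attached to a half-edge of label $0$ can still be regrafted anywhere, because this preserves the attaching edge.

A {\em leaf} is a vertex with exactly one edge.

\smallskip
{\em Step 1. For any distinct legs $x,y,z$, every class contains a tree with a leaf that carries $x,y$ and not $z$.}

For a type with $g=0$ and $d=1$ we have
$$
\int W\psi_{z'}=\sum_{x',y'\in I,\ z'\notin I}w_I
$$
for any distinct legs $x',y',z'$. The left side does not depend on $x',y'$. So if the type has a terminal splitting, it has one that separates any given pair from $z'$.

Root our tree at $z$, and let $v$ be the vertex at which the paths to $x$ and $y$ part. If $v$ has a child, contract the edge leading to it. Then split the new vertex so as to separate the directions of $x$ and $y$ from that of $z$. This flip decreases the number of descendants of the parting vertex. We repeat it until there are none.

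Step 1 has two consequences. First, a transposition of two legs with equal labels fixes a tree in every class, so it preserves every class. It is therefore enough to find a multiset of labels that occurs as the set of legs of a leaf in every class. Second, we can regard the leaf as a leg and repeat the argument. Thus any three legs can be gathered in an {\em end}, by which we mean a subtree with at most two vertices that is attached by one edge and does not carry $z$.

\smallskip
{\em Step 2. Suppose that at most three legs are interior.} Gather them in an end. There is a leaf outside this end, and all its legs have label $k$. By the table it has exactly $r$ legs. This settles the case, and in particular the case $r=3$.

\smallskip
{\em Step 3. Suppose that at least four legs are interior and that two of them, $x$ and $y$, have label $1$.} Let $z$ be another interior leg. The leaf of Step~1 has legs $\{1,1\}$ or $\{1,1,k\}$. In the second case it is attached to a half-edge of label $0$, and we regraft it on $z$. It then forms with its neighbor a tree as in case (a) above, and a flip produces the leaf $\{x,y\}$. So every class contains a leaf $\{1,1\}$.

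\smallskip
{\em Step 4.} In the remaining case $r=5$, at least four legs are interior, and at most one has label $1$. Let $z$ be an interior leg, of label $1$ if possible. Gather three other legs of label $2$ in an end. We claim that the class contains a leaf with exactly these three legs.

If the end is one vertex, it has type $2222$ and we are done. Otherwise its legs have labels $2$ or $3$, so its type is $02222$, $122233$, $222223$, or $2223333$. In the first three cases a flip produces the required leaf.

In the last case the end is attached to a half-edge of label $0$, and we regraft it on $z$. Together with the new vertex it forms a subtree of type $12222333$. By (f), a flip in the end produces a leaf $\{2,3,3,3\}$. The other two vertices then form a tree of type $11222$, and by (c) a second flip splits off three half-edges of label $2$. We now apply the first consequence of Step~1 to the subtree, which allows us to take these to be our three legs.
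\end{proof}

\subsection{Positive genus}

\begin{lemma}\label{Lem:genus}
The ratio $u/w$ is constant if $g\ge1$ and $c>0$.
\end{lemma}

\begin{proof}
Every terminal graph has a nonseparating edge. The type $(g-1;a,b,k-b)$ has the same $c$. By induction on $g$, all terminal graphs with a nonseparating edge labelled $\{b,k-b\}$ have the same ratio $\gamma_b=\gamma_{k-b}$. This proves the lemma for $r=3$. For $r=4,5$ we must show that $\gamma_0=\gamma_1$ when both are defined.

The terminal graphs with a nonseparating edge labelled $\{0,k\}$ are obtained as follows. Take a terminal graph $\Gamma'$ of type $(g-1;a,k)$ with last leg $x$, graft a leg of label $0$ anywhere, and join this leg to $x$.

Suppose that $\Gamma'$ has an edge or a leg with an interior label, and graft there. A cycle through the new edge must leave the new vertex by an interior half-edge. So the graph has nonseparating edges of both kinds, and $\gamma_0=\gamma_1$.

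Otherwise all vertices of $\Gamma'$ have type $00k$ or $k^{r+1}$. Since $c>0$, there is a vertex $v$ of the second type. We may assume that it carries $x$. Indeed, choose a simple path from $v$ to $x$, and exchange $x$ with a half-edge at $v$ that is not on the path; the graph remains connected and terminal. Now graft on $x$, and contract the resulting loop and the edge joining it to $v$. We obtain a vertex of type $(1;k^r)$. By restriction, it suffices to treat this type, for which $d=2$.

Here exactly two kinds of terminal graphs have a nonseparating edge labelled $\{0,k\}$. The first is the graph $\Gamma_*$, made of a vertex with a loop and a vertex carrying all the legs. The second consists of two vertices joined by two edges, one vertex carrying a single leg. Getzler's relation~\cite{Ge} on $\oM_{1,4}$ has the form
$$
\Delta_{0,3}+\Delta_{0,4}-2\Delta_\beta+(\text{strata with a vertex of genus }1)=0.
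$$
Here $\Delta_{0,j}$ is the locus of nodal rational curves with a tail carrying $j$ points, and $\Delta_\beta$ is the locus of two rational curves that meet twice and carry two points each. The pull-back of this relation to $\oM_{1,r}$ contains the stratum of $\Gamma_*$ with a nonzero coefficient, and no stratum of the second kind. Pairing it with $U-\gamma_1W$ gives $(\gamma_0-\gamma_1)\,w(\Gamma_*)=0$.
\end{proof}

By the last assertion of Theorem~\ref{Thm:Rig}, the polynomial in Theorem~\ref{Thm:Vol} vanishes if there is no terminal graph of type $(g;a)$. In the next two sections we assume that there is one.

\section{Exact differentials and the cases $r=3,5$}\label{Sec:p}

In this section $r=p$ is $3$ or $5$, and we work over $\overline{\mathbb F}_p$.

\subsection{Wakabayashi's moduli space}

A {\em pre-Tango structure} on a stable pointed curve is a logarithmic connection on $\omega_{\log}$ with vanishing $p$-curvature whose horizontal sections are killed by the Cartier operator~\cite{Wa}.

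On a smooth curve, this amounts to a nonzero exact rational differential $df$, taken up to multiplication by $p$th powers, whose order at every unmarked point is divisible by $p$. The order of $df$ is never $-1$ modulo $p$. So its order at the $i$th marked point is congruent to a label $a_i$, and the connection has residue $-a_i-1$ there.

On a nodal curve, it amounts to a pre-Tango structure on each component of the normalization, with opposite residues at the two branches of every node. In other words, the two labels at a node add up to $k$, and the dual graph becomes a labelled graph. The residues lie in $\mathbb F_p$, so the labels at a node are locally constant in a family in which the node persists.

\begin{theorem}[Wakabayashi~\cite{Wa}]\label{Thm:Wak}
The stack $Z_{g,a}$ of stable curves with a pre-Tango structure with labels $a$ is finite over $\oM_{g,n}$. It is either empty or smooth of pure dimension
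$$
2g-2+\frac{2g-2+n+\sum(p-1-a_i)}{p}=d.
$$
In particular, it is empty if $d<0$.
\end{theorem}

\begin{lemma}\label{Lem:Z}
The stack $Z_{0,a}$ is nonempty for elementary types and empty for null types. For $p=5$ and $a=11222$ its image in $\oM_{0,5}$ is an irreducible curve.
\end{lemma}

\begin{proof}
For three labels, the polynomial $z^{a_1}(z-1)^{a_2}$ has degree at most $p-2$, so it has a primitive. For $k^{p+1}$ take $d\bigl(1/(z^p-z)\bigr)$. For $p=5$ and the types $1133$, $1223$, $2222$, $22333$ take, respectively,
$$
d\Bigl(z+\frac1z\Bigr),\qquad d\,\frac{z^3}{z-1},\qquad
\frac{(z^2+\sqrt{-2}\,z+1)^2}{z^3}\,dz,\qquad d\,\frac1{z^3-1}.
$$

If $d=0$, a pre-Tango structure can exist only on a smooth curve, since a nodal one would have a vertex with $d_v<0$. For $0233$, forgetting the first point would give a structure of type $233$, which has $d<0$. For $13333$, put the first point at infinity. The differential is then $dz/f^2$, where $f$ is a quartic with simple roots. Its residues $-f''/(f')^3$ vanish only if $f''=0$, which is impossible in characteristic $5$.

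For $11222$, put the points of label $2$ at the cube roots of unity. The differential $(z-x)(z-y)(z^3-1)^2dz$ is exact if and only if the coefficient $2(x+y)$ of $z^4$ vanishes. After homogenization, this equation defines an irreducible curve in $\mathbb P^1\times\mathbb P^1$. Only finitely many points of $Z_{0,a}$ lie over the boundary, so there is no other component.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Vol} for $r=3,5$}

Gluing along a terminal graph shows that $Z=Z_{g,a}$ is nonempty. Let $Y$ be one of its irreducible components.

For a stable graph $\Gamma$, the fibre product $Z\times_{\oM_{g,n}}\oM_\Gamma$ is a disjoint union of open and closed substacks indexed by the labellings of $\Gamma$. The geometric points of such a substack are those of $\prod_vZ_v$. Restrict the refined pull-back $\xi^![Y]$ to it, push forward to $\oM_\Gamma$, and let $U_\Gamma$ be the $\ell$-adic class of the result. By smooth and proper base change, and after choosing an embedding $\Q_\ell\subset\C$, we can regard $U_\Gamma$ as a class on the complex moduli space. This identification respects gluing maps and tautological classes.

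These classes form a system. Property (S1) is the functoriality of refined pull-backs, and (S2) follows from Lemma~\ref{Lem:Z}. In the situation of (S3), the restriction to the vertex $11222$ is a multiple of the class of the irreducible curve of Lemma~\ref{Lem:Z}. This curve is invariant under permutations of equal labels, which gives (S3).

By Theorem~\ref{Thm:Rig}, we have $\int_Y\alpha=\gamma\int W\alpha$ for tautological $\alpha$. All divisor classes are tautological, so we may take for $\alpha$ a power of an ample class. This shows that $\gamma\ne0$. For terminal $\Gamma$ the stack $\prod Z_v$ is finite, so $u(\Gamma)$ is the degree of a proper intersection and is nonnegative. Thus $\gamma>0$, and
$$
\int W\cdot\Bigl(\sum x_jh_j\Bigr)^d=\gamma^{-1}\int_Y\Bigl(\sum x_jh_j\Bigr)^d.
$$
The coarse space of $Y$ is an irreducible projective variety and the $h_j$ are nef. Hence this polynomial is Lorentzian. \qed

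\section{A holomorphic form and the case $r=4$}\label{Sec:4}

In this section $r=4$ and we work over $\C$.

Let $\oM_G(N)$ be the stack of twisted stable curves of genus $G$ with stabilizer $\mu_N$ at every node~\cite{Ch1}. Locally it is obtained from $\oM_G$ by extracting $N$th roots of the smoothing parameters $q_e$ of the nodes. Let $\oM_\Gamma(N)$ be the reduced fibre product of $\oM_\Gamma$ and $\oM_G(N)$ over $\oM_G$. It is smooth and proper, and has the same rational cohomology as $\oM_\Gamma$.

\begin{proposition}\label{Prop:Phi}
Let $G\ge5$, $G\equiv1\bmod4$, and $D=(G-1)/2$. There exist an integer $N$, a local system $V$ with finite monodromy on $\oM_G(N)$, and holomorphic $V$-valued $D$-forms $\Phi_\Gamma$ on $\oM_\Gamma(N)$, one for each labelled graph of genus $G$ without legs, with the following properties. The forms are compatible with isomorphisms of graphs, they satisfy {\rm(S1)} and {\rm(S2)}, and the form $\Phi$ of the graph without edges is nonzero.
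\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:Vol} for $r=4$]
We first complete a vertex of type $(g;a)$ to a labelled graph $\Gamma_0$ without legs whose other vertices are elementary. The legs of label $1$ are even in number, and we join them in pairs. To a leg of label $2$ we attach a vertex $011$ with a loop. To a leg of label $0$ we attach a vertex $1122$ with a loop, and close its remaining leg, of label $2$, as before.

The genus $G$ of $\Gamma_0$ is odd, since $(G-1)/2=\sum c_v$. Grafting a leg of label $0$ on an edge and closing it increases $G$ by $2$. So we may assume that $G$ is as in Proposition~\ref{Prop:Phi}. We have $\oM_{\Gamma_0}=\oM_{g,n}\times Y$, where $Y$ is the product over the elementary vertices. Put $X=\oM_{\Gamma_0}(N)$ and $\Phi_0=\Phi_{\Gamma_0}$. Then $\dim X=D+d$. Choose a flat Hermitian metric on $V$.

\smallskip
{\em The form $\Phi_0$ is nonzero.} The classes $\I^{D^2}\langle\Phi_\Gamma,\xi^*\Phi\rangle$ form a system of genus $G$. The class $\I^{D^2}\langle\Phi,\Phi\rangle$ pairs positively with a power of an ample class, so the constant of Theorem~\ref{Thm:Rig} is nonzero. Hence $\Phi_\Gamma\ne0$ for every terminal $\Gamma$.

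Now consider the underlying stable graph of a terminal degeneration of $\Gamma_0$. By (S1), the integral of $\langle\Phi_0,\xi^*\Phi\rangle$ over its stratum is a nonzero constant times a nonempty sum of numbers $w(\Gamma)$. So $\Phi_0\ne0$.

\smallskip
{\em Relations satisfied by $\Phi_0$.} Every divisor class $\eta$ on $Y$ is a combination of boundary divisors. A degeneration of an elementary vertex has a vertex with $d_v<0$, so $\Phi_0$ vanishes on these divisors. Thus $\Phi_0\cup\eta=0$.

Let $\Psi\in H^D(X,V^\vee)$. Given a labelled graph of type $(g;a)$, insert it into $\Gamma_0$, pair the form of the resulting graph with $\Psi$, and integrate over $Y$. This defines a system of type $(g;a)$. By Theorem~\ref{Thm:Rig}, the integral $\int_X\Phi_0\cup\Psi\cup\alpha$ vanishes for every tautological $\alpha\in H^{2d}(\oM_{g,n})$ with $\int W\alpha=0$. As $\Psi$ is arbitrary, Poincar\'e duality gives
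\begin{equation}\label{eq:key}
\int W\alpha=0\quad\Longrightarrow\quad\Phi_0\cup\alpha=0\ \text{ in }H^{D+2d}(X,V).
\end{equation}

Taking for $\Psi$ the conjugate of $\Phi_0$, we also get
\begin{equation}\label{eq:norm}
\I^{D^2}\int_X\langle\Phi_0,\Phi_0\rangle\,\alpha=\gamma\int W\alpha .
\end{equation}
Fix an ample class $\eta$ on $Y$. If $h$ is ample on $\oM_{g,n}$, then $h+\eta$ is ample on $X$, and it acts on $\Phi_0$ in the same way as $h$. So the left side of~\eqref{eq:norm} is positive when $\alpha$ is a product of ample classes. It is nonnegative when $\alpha$ is the stratum of a terminal graph. It follows that $\gamma>0$, and that $W$ pairs positively with products of ample classes.

\smallskip
{\em The Hodge index inequality.} Suppose that $d\ge2$. Let $H_0,\dots,H_{d-2}$ be ample classes on $\oM_{g,n}$, and let $\beta$ be a real divisor class such that
$$
\int W\beta\,H_0\cdots H_{d-2}=0.
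$$
By~\eqref{eq:key}, the class $\Phi_0\cup\beta\in H^{D+1,1}(X,V)$ is killed by $\prod_{j=0}^{d-2}(H_j+\eta)$. Since $\dim X=D+d$, this says that it is primitive in the sense of the mixed Hodge--Riemann relations~\cite{DN,Ca}.

We apply these relations on a finite \'etale cover of $X$ that trivializes $V$. This cover is a projective orbifold, so the ordinary Hodge--Riemann relations hold on it for every ample class, and the mixed ones follow by~\cite{Ca}. The sign in bidegree $(D+1,1)$ is opposite to the sign in bidegree $(D,0)$. Together with~\eqref{eq:norm} this gives
$$
\int W\beta^2H_1\cdots H_{d-2}\le0 .
$$

Thus the quadratic form $\beta\mapsto\int W\beta^2H_1\cdots H_{d-2}$ is nonpositive on a hyperplane, and has at most one positive eigenvalue. We conclude that $\int W(\sum x_jh_j)^d$ is Lorentzian when the $h_j$ are ample. Passing to the limit, the same holds when they are nef.
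\end{proof}

It remains to prove Proposition~\ref{Prop:Phi}. In physical terms, the form below is a correlator of supercurrents in the twisted $N=2$ minimal model of level $2$, written in free fermions. The link between these models and $r$-spin curves goes back to Witten~\cite{Wi1}. We use no result from physics.

\subsection{Determinants and Chiodo's formula}

For a line bundle $L$ on a family $\pi$ of twisted curves, put $\sd(L)=(\det R\pi_*L)^{-1}$. If $\chi(L)=D$, the determinant of the evaluation map $R\pi_*L\to\bigoplus_{j=1}^DL|_{\zeta_j}$ is an antisymmetric section $\Delta_L(\zeta_1,\dots,\zeta_D)$ of $\sd(L)\otimes L^{\boxtimes D}$.

Let $\theta$ be an even theta characteristic and $s_\theta$ the canonical section of $\sd(\theta)$. A section of $\theta$ with a simple pole has a well-defined constant term, because a change of coordinate tangent to the identity changes $z^{-1}\sqrt{dz}$ by $O(z)\sqrt{dz}$. For distinct smooth points $\zeta_j$, let $P(\zeta)$ be the determinant of the map
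\begin{equation}\label{eq:P}
R\pi_*\theta(\zeta_1+\dots+\zeta_D)\longrightarrow\bigoplus_j\theta|_{\zeta_j}
\end{equation}
given by the constant terms. It is a section of $\sd(\theta)\otimes\omega^{\boxtimes D}$. If $h^0(\theta)=0$, the Szeg\H{o} kernels $S(\,\cdot\,,\zeta_j)$ form a basis of the left side. Since $S$ is antisymmetric and $D$ is even, we get
$$
P=s_\theta\,\Pf\bigl(S(\zeta_i,\zeta_j)\bigr)^2,
$$
where the matrix has zeros on the diagonal.

Let $M$ be a line bundle of degree $D$. Put $A=\omega\otimes M^{-1}$ and $B=\theta\otimes M$. Both have Euler characteristic $D$, and $\theta\otimes A\otimes B=\omega^2$. Define
$$
\phi=\Pf\bigl(S(\zeta_i,\zeta_j)\bigr)\,\Delta_A(\zeta)\,\Delta_B(\zeta).
$$
This expression is antisymmetric, has no poles on the diagonals, and is a quadratic differential in each $\zeta_j$. It is nonzero for a general triple $(C,\theta,M)$. As $\Omega^D_{\cM_G}=\Lambda^D\pi_*\omega^2$, it is a meromorphic $D$-form with values in $\sd(A)\otimes\sd(B)$.

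Over smooth curves, the divisor of $s_\theta$ is twice a divisor $T$~\cite{Har}. Put
$$
\cN=\cO(T)\otimes\sd(A)\otimes\sd(B),\qquad
\cE=\sd(\theta)\otimes\sd(A)^2\otimes\sd(B)^2 .
$$
Then $\cN^2=\cE$ over smooth curves, and under this identification
\begin{equation}\label{eq:sq}
\phi^2=P\,\Delta_A^2\,\Delta_B^2 .
\end{equation}
Hence $\phi$ is a holomorphic form with values in $\cN$. The bundle $\cE$ and the right side of~\eqref{eq:sq} are also defined on twisted curves.

We say that a line bundle has {\em twist} $t\in\Q/\Z$ at a branch of a node if its local sections vanish there to orders congruent to $t$, measured in the coarse coordinate. We represent twists by numbers in $[0,1)$. The twists at the two branches of a node are opposite.

\begin{theorem}[Chiodo~\cite{Ch2}]
Let $L$ be the universal $N$th root of $\omega^{Ns}$. In the rational Picard group of the moduli stack of roots we have
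$$
c_1(R\pi_*L)=\tfrac12B_2(s)\,\kappa_1+\sum\tfrac12B_2(t)\,\operatorname{div}(q).
$$
The sum runs over the boundary divisors, $t$ is the twist of $L$ at the node, and $q$ is the smoothing parameter of the coarse node.
\end{theorem}

\begin{lemma}\label{Lem:E}
Let $4\mid N$. On the stack of twisted curves with a pair $(\theta,M)$ such that $M^N\cong\omega^{N/4}$, we have
$$
c_1(\cE)=\lambda_1-\sum\varepsilon\operatorname{div}(q)
$$
with rational coefficients $\varepsilon$. Suppose that $M$ has twist $t\in\frac14\Z$ and $\theta$ has twist $2t$ along a boundary divisor. Then $\varepsilon=\frac12$ if $t=0$, and $\varepsilon=0$ otherwise.
\end{lemma}

\begin{proof}
The coefficient of $\kappa_1$ in $c_1(\cE)$ is $-\frac12B_2(\frac12)-2B_2(\frac34)=\frac1{12}$. By Mumford's relation $12\lambda_1=\kappa_1+\sum\operatorname{div}(q)$, the class has the stated form. Along the divisors in question,
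$$
\varepsilon=\tfrac1{12}+\tfrac12B_2(\{2t\})+2B_2(t),
$$
where $\{\cdot\}$ is the fractional part. For $t=0,\frac14,\frac12,\frac34$ this equals $\frac12,0,0,0$.
\end{proof}

\subsection{Expansion in theta functions}

We work over Teichm\"uller space, with a symplectic basis of homology and period matrix $\tau$. The normalized holomorphic differentials give a frame of the Hodge line bundle $\lambda$.

Let $M_0$ be a fourth root of $\omega$ such that $\theta=M_0^2$ is even. Write $M=M_0\otimes z$ with $z\in\C^G/(\Z^G+\tau\Z^G)$. Then $A=M_0^3\otimes z^{-1}$ and $B=M_0^3\otimes z$. On each Jacobian, $\cN$ is therefore the product of a principal polarization and its pull-back under $-1$. So $\cN\otimes\cN|_{z=0}^{-1}$ is the bundle whose sections are spanned by the second order theta functions
$$
\Theta_\alpha(z)=\sum_{m\in\alpha+\Z^G}\exp2\pi\I\,(m\cdot\tau m+2m\cdot z),
\qquad\alpha\in(\tfrac12\Z/\Z)^G .
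$$

By Lemma~\ref{Lem:E}, for some $j>0$ we have $\cN|_{z=0}^{2j}\cong\lambda^j$ on the moduli space of smooth pairs $(C,M_0)$. Choose a frame $\varrho$ of $\cN|_{z=0}$ over Teichm\"uller space such that $\varrho^{2j}$ is the frame of $\lambda^j$. Then
$$
\phi=\sum_\alpha\Phi_{M_0,\alpha}\;\varrho\,\Theta_\alpha,
$$
where the $\Phi_{M_0,\alpha}$ are holomorphic $D$-forms on Teichm\"uller space.

By the theta transformation law~\cite{Ig}, the $\Theta_\alpha$ transform by constant matrices times an automorphy factor of weight $\frac12$. This factor is cancelled by $\varrho$, up to roots of unity of bounded order. Hence the mapping class group acts through a finite group on the vector space with basis $\varrho\,\Theta_\alpha$, indexed by all pairs $(M_0,\alpha)$. This defines a local system $V$ on $\cM_G$. It extends to $\oM_G(N)$ for sufficiently divisible $N$. The coefficients $\Phi_{M_0,\alpha}$ define a nonzero $V$-valued form $\Phi$ on $\cM_G$.

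For a torsion point $z=\tau\mu+\nu$ with $\mu,\nu\in\Q^G$, put
\begin{align}
\Theta_\alpha[z]&=\sum_{m\in\alpha+\Z^G}\exp2\pi\I\,\bigl((m+\mu)\cdot\tau(m+\mu)+2m\cdot\nu\bigr),\label{eq:Th}\\
\phi[z]&=\sum_\alpha\Phi_{M_0,\alpha}\,\Theta_\alpha[z].\label{eq:phiz}
\end{align}
Thus $\Theta_\alpha[z]=e^{2\pi\I\mu\cdot\tau\mu}\Theta_\alpha(z)$ is the usual theta constant with rational characteristics, and $\phi[z]$ is the value of $\phi$ at $M_0\otimes z$ in a certain frame of $\cN$. Sending a suitable power of this frame to the corresponding power of the frame of $\lambda$ defines an isomorphism $\cE^{j'}\cong\lambda^{j'}$ over a finite cover of $\cM_G$.

Since $G\ge3$, holomorphic functions on a connected finite cover of $\cM_G$ are constant. So, after raising to a power, this isomorphism agrees up to a constant with the one given by Lemma~\ref{Lem:E}.

\subsection{Behavior at the boundary}

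Fix a stable curve $C$ with dual graph $\Gamma$ and a system of vanishing cycles. Choose the symplectic basis so that its first $b=b_1(\Gamma)$ $a$-cycles generate the same lattice as the vanishing cycles. This changes our basis of $V$ by a constant matrix. With this choice the frame of $\lambda$ extends to a frame near $C$, and
$$
m\cdot\tau m=\sum_e\frac{\log q_e}{2\pi\I}\,\ell_e(m)^2+m\cdot\tau_0m .
$$
Here $\tau_0$ is holomorphic, and the integral linear form $\ell_e$ is the class of the vanishing cycle of $e$. Write $m=(m',m'')$, where $m'$ consists of the first $b$ coordinates. The forms $\ell_e$ depend only on $m'$ and generate the dual of $\Z^b$. Below, holomorphic means holomorphic in sufficiently high roots of the $q_e$.

Tensoring with $z=\tau\mu+\nu$ changes the twists at $e$ by $\pm\ell_e(\mu)$. So the twists of $M=M_0\otimes z$ determine $\mu'$ modulo $\Z^b$, and conversely. If $\mu'\in\frac12\Z^b$, these twists lie in $\frac14\Z$, and the twists of $\theta$ are their doubles.

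\begin{lemma}\label{Lem:bd}
Suppose that $\mu'\in\frac12\Z^b$. Then $\phi[z]$ is a holomorphic form near $C$. Its pull-back to the stratum $\{q_e=0\text{ for all }e\}$ vanishes, unless the twists of $M$ are the numbers $(a_h+1)/4$ for a labelling $(a_h)$ of $\Gamma$ without null vertices.
\end{lemma}

\begin{proof}
The right side of~\eqref{eq:sq} is regular on the fibre power of the universal twisted curve. Indeed, it is regular at distinct smooth points and at general points of the diagonals, and the rest has codimension at least two. By Lemma~\ref{Lem:E} and the comparison of isomorphisms above,
$$
\phi[z]=\prod_eq_e^{\varepsilon_e/2}\cdot\tilde\phi,
$$
where $\tilde\phi^2$ is $P\Delta_A^2\Delta_B^2$ written in a local frame of $\cE$. Thus $\tilde\phi$ is a holomorphic section of $\Lambda^D\pi_*\omega^2$. In other words, it is a form with logarithmic poles.

If $M$ has twist $0$ at $e$, then $\varepsilon_e>0$. In this case $\phi[z]$ has no pole along $q_e=0$, and its pull-back to this divisor vanishes. If the twist is not $0$, then all sections of $A$ vanish at the node. So $\tilde\phi$ vanishes when some $\zeta_j$ is at the node, which means that its residue along $q_e=0$ is zero. This proves that $\phi[z]$ is holomorphic.

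It remains to consider the case where all twists of $M$ are nonzero. Write them as $(a_h+1)/4$ with $a_h\in\{0,1,2\}$. The cohomology of $A$ is then the direct sum of the cohomologies of line bundles on the components $C_v$ of the normalization. The degree on $C_v$ is
$$
\frac34(2g_v-2+n_v)-\sum_{h\in v}\frac{3-a_h}4=g_v-1+c_v .
$$
In particular $c_v$ is an integer, so the $a_h$ form a labelling. Moreover, $\Delta_A$ vanishes unless exactly $c_v$ of the points $\zeta_j$ lie on $C_v$. Since $\tilde\phi$ vanishes at the nodes, its value at $C$ lies in $\bigotimes_v\Lambda^{c_v}T^*\cM_{g_v,n_v}$. This space is zero if some $d_v$ is negative.

Finally, suppose that $v$ has type $0222$. Then $c_v=1$, and $\theta$ has twist $\frac12$ at all four nodes of $C_v$. If $\zeta_1$ is the only point on $C_v$, the section $\sqrt{d\zeta}/(\zeta-\zeta_1)$, extended by zero, lies in the kernel of~\eqref{eq:P}. Hence $P=0$, and again $\tilde\phi$ vanishes at $C$. The same arguments apply at every point of the stratum.
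\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Phi}]
Fix $M_0$. The term $m$ of the series~\eqref{eq:Th} is a unit times $\prod_eq_e^{\ell_e(m+\mu)^2}$. So $\Theta_\alpha[z]$ is holomorphic, and it vanishes on the stratum unless $\alpha'+\mu'\in\Z^b$. In the latter case its restriction is, up to a nonzero constant, the value $\Theta_{\alpha''}[z'']$ for the Jacobian of the normalization of $C$.

The functions $\Theta_{\alpha''}$ are linearly independent, and torsion points are dense. Hence we can choose $2^G$ torsion points $z$, namely $2^{G-b}$ for each class $\mu'\in(\frac12\Z/\Z)^b$, such that the matrix $(\Theta_\alpha[z])$ is invertible at $C$. On the stratum this matrix is block diagonal, with blocks indexed by $\alpha'=\mu'$.

By~\eqref{eq:phiz} and Lemma~\ref{Lem:bd}, the forms $\Phi_{M_0,\alpha}$ are holomorphic near $C$. A form that becomes holomorphic after extracting roots of coordinates is holomorphic. Thus $\Phi$ extends to $\oM_G(N)$.

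Assign to the basis vector $(M_0,\alpha)$ the twists of $M_0\otimes\tau\alpha$ at the half-edges of $\Gamma$. This splits $V$, along the stratum, into a direct sum indexed by the collections of twists. For a given $M_0$, the summand of a collection $t$ has an intrinsic description: it consists of the combinations of the $\Theta_\alpha$ whose values~\eqref{eq:Th} vanish on the stratum whenever the twists of $M_0\otimes z$ differ from $t$. So the splitting does not depend on the symplectic basis. It is a splitting of local systems, it is compatible with isomorphisms of graphs, and it extends over $\oM_\Gamma(N)$. If $\Gamma'$ is a degeneration of $\Gamma$, a symplectic basis adapted to both shows that the splitting for $\Gamma'$ refines the one for $\Gamma$.

For a labelled graph $\Gamma$, define $\Phi_\Gamma$ as the component of $\xi^*\Phi$ with twists $(a_h+1)/4$. By Lemma~\ref{Lem:bd} and the block structure of $(\Theta_\alpha[z])$, the only nonzero components of $\xi^*\Phi$ are those of labellings without null vertices. This gives (S1) and (S2).
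\end{proof}

\end{document}
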